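\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Gbb}{{\mathbb G}}
\newcommand{\Lbb}{{\mathbb L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Smooth projective varieties as zero loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
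We prove that every smooth complex projective variety is isomorphic to the zero locus of a transversal section of a vector bundle on an iterated Grassmann bundle, and even to a complete intersection of linearly equivalent divisors in such a variety. No blow-up is needed, and the zero locus has no other component. As an application, the derived category of any smooth projective variety is the orthogonal of an exceptional collection on a rational variety.
\end{abstract}

\maketitle

\section{Introduction}

Many of the best understood complex projective varieties are zero loci of sections of vector bundles on Grassmannians. Mukai described prime Fano threefolds and K3 surfaces of small genus in this way \cite{mukai}, and his \emph{vector bundle method} has since been applied to Fano fourfolds \cite{kuchle} and to the Mori--Mukai list \cite{dft}. Such a description provides a Koszul resolution and a formula for the normal bundle, inside an ambient variety whose Chow ring and derived category are known. One would therefore like to know which varieties can be described in this way, and how large a class of ambient varieties is required. Pasquier and Manivel \cite{pm} studied this question for the non-homogeneous smooth horospherical varieties of Picard number one. One of these is a hyperplane section of a spinor variety, and they showed that all the others become zero loci after one blow-up.

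For arbitrary varieties, the classical results concern small codimension. A smooth subvariety of codimension two in $\Pbb^N$ is a degeneracy locus of the expected dimension, and it is a zero locus if it is subcanonical \cite{hartshorne}. Subcanonical subvarieties of codimension three are Pfaffian, up to a parity condition \cite{walter}. No such structure theorem is available in higher codimension. Reineke showed that every projective variety is a quiver Grassmannian \cite{reineke}, hence a zero locus in a product of Grassmannians, but in general not one of the expected dimension.

\medskip
In this paper we treat all smooth projective varieties. The closest earlier result is the following theorem of Koll\'ar and Voisin, a key step in their work on the smoothing of cycles.

\begin{teo}\cite[Th.~1.9]{kv}\label{th:kv}
Let $X\subset Y$ be smooth projective varieties with $\dim Y>4\dim X$. After a sequence of blow-ups of $Y$ along smooth zero loci of the expected codimension, the strict transform of $X$ is a connected component of a smooth zero locus of the expected codimension.
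\end{teo}

Here $X$ is modified, other components appear, and the ambient variety acquires the cohomology of all the centers. Our main result avoids all three phenomena.

We write $\Gbb(k,V)$ for the bundle of $k$-dimensional subspaces of a vector bundle $V$, and $\Pbb(V)=\Gbb(1,V)$. A \emph{tower over} $F_0$ is a sequence $F=F_r\to\cdots\to F_0$ with $F_{i+1}=\Gbb(k_i,V_i)$, for some vector bundle $V_i$ on $F_i$. A \emph{tower} is a tower over a point. Towers are smooth, projective and rational. Their cohomology is generated by the Chern classes of the tautological bundles, and they have full exceptional collections \cite{orlov92}.

\begin{teo}\label{th:main}
Let $X$ be a smooth connected complex projective variety. Then $X$ is isomorphic to the zero locus of a transversal section $s$ of a vector bundle $E$ on a tower $F$.

More precisely, let $\Lambda\subset\Pic(X)$ be a finitely generated subgroup containing an ample class. Then one can arrange that the image of $K(F)$ in the Grothendieck ring $K(X)$ is the $\lambda$-subring $R(X,\Lambda)$ generated by $\Lambda$ and the tangent bundle.

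Finally, one can take $E=\cL^{\oplus m}$ for some line bundle $\cL$, so that $X$ is a complete intersection of $m$ linearly equivalent divisors in $F$.
\end{teo}

The situation is summarized in the following diagram.
$$\xymatrix{
 & \cL^{\oplus m}\ar[d] & & & \\
X=Z(s)\ \ar@{^{(}->}[r] & F=\Gbb(k_{r-1},V_{r-1})\ar@/_1pc/[u]_{s}\ar[r] & \cdots\ar[r] & \Gbb(k_0,V_0)\ar[r] & \mathrm{pt}
}$$

\medskip
The proof has three steps. We first realize $X$ as a connected component of a zero locus. We then show that a component can be removed whenever it is itself a zero locus. Finally we compare zero loci that have the same unwanted components. This shows that if $A$, $B$ and $C\sim A+B$ are smooth connected divisors in some variety, with $A$ transversal to $B$, and if two of them satisfy the theorem, then so does the third. Resolution of singularities then reduces everything to projective bundles over varieties of smaller dimension.

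Several ideas are borrowed. The first step uses a variant of Jouanolou's affine bundles \cite{jouanolou}, and imitates Wall's treatment of finiteness for cell complexes \cite{wall}. The last one follows the computation of the algebraic cobordism of a point \cite{lm}, and the double point degenerations of \cite{lp}. As in derived cobordism \cite{annala}, derived schemes spare us transversality arguments.

In Section 3 we give applications to subvarieties of projective space and to derived categories. In Section 4 we show that $E$ cannot in general be globally generated, and that projective bundles alone do not suffice. Our construction is not explicit. It applies to the horospherical varieties themselves, but it does not recover the homogeneous models of their blow-ups found in \cite{pm}.

\section{Proof of Theorem~\ref{th:main}}

\subsection{Derived zero loci}
Our intermediate zero loci need not have the expected dimension, and we regard them as derived schemes. All fiber products and zero loci $Z(s)$ are derived. Apart from some open subsets and affine bundles, a \emph{scheme} is a closed derived subscheme of a projective space, with coherent homotopy sheaves. Its dimension is that of the underlying space. We denote by $K(Z)$ the Grothendieck ring of perfect complexes, and by $\Lbb$ the cotangent complex. A complex $M$ is \emph{$r$-connective} if $\pi_iM=0$ for $i<r$, and \emph{connective} if this holds with $r=0$. We use the following standard facts.

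\begin{enumerate}
\item[(F1)] If $M$ is $r$-connective, then $H^i(Z,M)=0$ for $i+r>\dim Z$. Hence Serre's theorems hold: if $M$ is connective with coherent homotopy sheaves and $\cA$ is ample, then for $j\gg0$ the complex $M\otimes\cA^j$ has no higher cohomology, and its sections generate its $\pi_0$.

\item[(F2)] Let $t$ be a section of a line bundle on $Z$. A section of a vector bundle over $\{t\ne0\}$ extends to $Z$ after multiplication by a power of $t$.

\item[(F3)] Let $X\to Y$ be an isomorphism on classical truncations, with $\Lbb_{X/Y}$ $k$-connective. Then $C=\cone(\cO_Y\to\cO_X)$ is $k$-connective, and the natural map $C\to\Lbb_{X/Y}$ has a $2k$-connective cone. In particular $X=Y$ if $\Lbb_{X/Y}=0$. See \cite[\S7.4.3]{lurie}.

\item[(F4)] A closed immersion $J\to T$ is \emph{quasi-smooth} if it is locally a zero locus. It then has a blow-up $\Bl_JT$, which commutes with base change, is an isomorphism over $T\setminus J$, and is the usual one for smooth varieties \cite{kr}. Let $\ell$ be the line bundle of the exceptional divisor, and $e$ its equation.
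\begin{enumerate}
\item[(a)] If $J=Z(\sigma)$ with $\sigma\in H^0(T,W)$, then $\Bl_JT\subset\Pbb(W)$ is the zero locus of the image of $\sigma$ in $W/\ell$, and $\ell$ is the tautological line bundle.
\item[(b)] Suppose that $J\to T$ factors through a quasi-smooth closed immersion into $T'=Z(g)$, with $g\in H^0(T,H)$. Then $\Bl_JT'\subset\Bl_JT$ is the zero locus of the section $g/e$ of $H\otimes\ell^{-1}$.
\end{enumerate}
In both cases the comparison map is locally a base change of the classical isomorphism for linear subspaces of an affine space. Blowing up a divisor changes nothing, and blowing up a union of connected components deletes it.
\end{enumerate}

\begin{defi}
A \emph{model} of a scheme $Z$ consists of a tower $F$, a vector bundle $E$ on $F$, a section $s$ of $E$, and an equivalence $Z\simeq Z(s)$. Its \emph{ring} is the image of $K(F)$ in $K(Z)$. A pair $(Z,R)$ is \emph{realizable} if $Z$ has a model with ring $R$. An \emph{$R$-bundle} is a vector bundle on $Z$ whose class lies in $R$.
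\end{defi}

If $Z'\subset Z$, we write $R|_{Z'}$ for the image of $R$ in $K(Z')$. Unless another ring is specified, $Z'$ is always endowed with this one. An $R$-bundle need not extend to $F$, but we have the following substitute.

\begin{lem}\label{lem:filtered}
Let $Z$ be a closed subscheme of a smooth projective variety $F$, and let $R$ be the image of $K(F)$. Call a bundle on $Z$ \emph{filtered} if it is an iterated extension of bundles restricted from $F$. If $W$ is an $R$-bundle, then $W\oplus P$ is filtered for some bundle $P$ restricted from $F$. In particular, the exterior powers of $W$ are $R$-bundles.
\end{lem}

\begin{proof}
Call $W$ \emph{stably filtered} if such a $P$ exists. We first check that in an exact sequence of bundles $0\to W\to S_1\to S_2\to0$, if $S_1$ and $S_2$ are stably filtered then so is $W$. After adding summands we may assume that $S_1$ and $S_2$ are filtered. Let $V_i$ be the graded pieces of $S_2$, and choose on $F$ surjections $P_i\to V_i$ from sums of very negative line bundles. By (F1) these maps lift to the steps of the filtration of $S_2$, and then to $S_1$. The kernel of $P=\bigoplus P_i\to S_2$ is filtered by the kernels of $P_i\to V_i$. So $W\oplus P\simeq S_1\times_{S_2}P$ is filtered. By duality, the quotient of a stably filtered bundle by a stably filtered subbundle is stably filtered.

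Let $\mathcal T$ be the triangulated category generated by the restricted bundles, without taking direct summands. Since $Z\to F$ is affine, every perfect complex on $Z$ is a summand of an object of $\mathcal T$. By Thomason's theorem \cite[Th.~2.1]{thomason}, such a subcategory contains every object whose class lies in the image of $K_0(\mathcal T)$. So it contains every $R$-bundle.

We claim that each $M\in\mathcal T$ has a finite filtration $0=M_{a-1}\to M_a\to\cdots\to M_b=M$ with $\cone(M_{i-1}\to M_i)=V_i[i]$, where the $V_i$ are restricted bundles. It suffices to see that this property passes from $M$ to the cone of any map $f:V[j]\to M$, with $V$ restricted. If $f$ factors through $M_j$, for instance if $j\ge b$, we just add $V$ to $V_{j+1}$. If $j<b$, choose on $F$ an exact sequence $0\to V'\to P\to V\to0$ with $P$ very negative. By (F1) the map $P[j]\to M$ factors through $M_j$, so its cone $M'$ has a filtration with the same top index $b$. The cone of $f$ is that of a map $V'[j+1]\to M'$, and the claim follows by descending induction on $j$.

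Apply the claim to an $R$-bundle $W$. Comparing connectivity and Tor-amplitude, we get $M_i=B_i[i]$ for $i\le0$, and $\cone(M_i\to W)=C_i[i+1]$ for $i\ge0$, where $B_i$ and $C_i$ are vector bundles. They vanish for $|i|\gg0$ and fit into exact sequences
\begin{gather*}
0\to B_i\to V_i\to B_{i-1}\to0,\qquad 0\to C_{i+1}\to V_{i+1}\to C_i\to0,\\
0\to C_0\to B_0\to W\to0.
\end{gather*}
So $W$ is stably filtered. The last assertion follows because the exterior powers of $W\oplus P$ are filtered.
\end{proof}

\subsection{The general construction}
Let $M$ be a connective perfect complex on $Y$, and $g:M\to\cO_Y$ a map. We denote by $Y(g)\to Y$ the scheme that classifies the nullhomotopies of $g$. Its relative cotangent complex is $M[1]$. Its structure sheaf has an exhaustive increasing filtration with graded pieces $\Sym^c(M[1])$, $c\ge0$, the first two of which form $\cone(g)$.

Suppose that $Y$ is closed in a smooth projective variety $F$, and that $M=G[k-1]$ with $k\ge1$ and $G$ a bundle \emph{restricted from $F$}. We then say that $Y(g)$ is obtained from $Y$ by attaching a \emph{$k$-cell}. Attaching a $1$-cell means taking the zero locus of a section of $G^*$. Attaching a higher cell does not change the classical truncation.

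Let $Z=Y(g)$ be obtained by attaching a $k$-cell. Fix a very ample line bundle $\cA$ on $F$. For $j\gg0$, and $m$ as large as we wish, we can embed $G$ as a subbundle of $G'=(\cA^j)^{\oplus m}$. Let $Y'\to Y$ classify the extensions of $g$ to a map $g':G'[k-1]\to\cO$. Then
$$Z=Y'(g').$$
If $k\ge2$, then $Y'$ is obtained from $Y$ by attaching a $(k-1)$-cell, along the composite $(G'/G)[k-2]\to G[k-1]\to\cO_Y$. If $k=1$, it is an affine bundle over $Y$.

\begin{lem}\label{lem:lift}
Let $V$ be a vector bundle on $F$. For $j\gg0$, the following hold.
\begin{enumerate}
\item Every map $V[k-1]\to\cO_Z$ lifts to $\cO_{Y'}$.
\item For every map $f:V[k]\to\cO_Z$, there exist a map $u:V\to G'$ on $Y'$, and a factorization of $g'$ through a map $\bar g:\cone(u)[k-1]\to\cO_{Y'}$, such that $Z(f)=Y'(\bar g)$.
\end{enumerate}
\end{lem}

\begin{proof}
Call an $\cO_Y$-module \emph{positive} if it is built, by extensions and filtered colimits, from the modules $\cA^l\otimes\Sym^b(G[k])[i]$ with $l\ge j$ and $b,i\ge0$. By (F1), if $j\gg0$ then $\Hom(V,N[1])=0$ for every positive $N$. Indeed only finitely many values of $b$ matter.

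The $\cO_Y$-module $\cO_{Y'}$ is filtered by the modules $\Sym^a(G'[k-1])\otimes\Sym^b(G[k])$, with $a,b\ge0$, and the map to $\cO_Z$ is the projection to the terms with $a=0$. If $I$ is the fiber of this map, then $I[1-k]$ is positive. Hence $\Hom(V[k-1],I[1])=0$, which proves (1).

The cone $N$ of the map $\cone(g')\to\cO_Z$ is filtered by the modules $\Sym^c(G'[k])\otimes\cO_{Y'}$ with $c\ge2$. So $N[-k-1]$ is positive, and $f$ lifts to a map $V[k]\to\cone(g')$. Such a lift consists of a map $u:V\to G'$ and a nullhomotopy $h_0$ of $g'u$, and this defines $\bar g$. A point of $Z(f)$ over $Y'$ is a nullhomotopy $h$ of $g'$, together with a homotopy between $hu$ and $h_0$. This is the same as a nullhomotopy of $\bar g$.
\end{proof}

Let us compactify this construction when $k=1$ and $Y=F$. Let $(F,E,s)$ be a model of $Z$, and let $\pi:E'=(\cA^{-j})^{\oplus m}\to E$ be a surjection. Put
$$\mathcal V=\ker\big((\pi,-s):E'\oplus\cO\to E\big),\qquad F'=\Pbb(\mathcal V).$$
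The tautological inclusion gives sections $s'$ of $E'(1)$ and $y$ of $\cO(1)$, with no common zero. The open set $\{y\ne0\}$ is the affine bundle $Y'$, so $Z(s')=Z$. We call $(F',E'(1),s')$ an \emph{enlargement} of the model. It has the same ring, because $y$ trivializes $\cO(1)$ on $Z$. It has two further properties.
\begin{enumerate}
\item[(E1)] The bundle $E'(1)$ is a sum of copies of a single line bundle.
\item[(E2)] The section $y$ and the products of the components of $s'$ with the sections of $\cA^j$ generate $\cO(1)$. They define a morphism from $F'$ to a projective space, one fiber of which is set-theoretically $Z$.
\end{enumerate}

\begin{prop}\label{prop:closure}
Let $(F,E,s)$ be a model of $Z$ with ring $R$, and let $W$ be an $R$-bundle.
\begin{enumerate}
\item For any $\sigma\in H^0(Z,W)$, the scheme $Z(\sigma)$ is realizable. It has a model in a tower of projective bundles over $F$, lifting its inclusion in $F$, whose tautological line bundles are trivial on $Z(\sigma)$. The ranks of these projective bundles can be taken as large as we wish.
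\item The scheme $\Gbb(k,W)$ is realizable, for the ring generated by $R$ and the exterior powers of the tautological bundle $\cU$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose first that $W$ is restricted from $F$. By Lemma~\ref{lem:lift}(1) and (F2), after an enlargement $\sigma$ extends to a section $\tilde\sigma$ of some $W(d)$. Then $Z(\sigma)=Z(s',\tilde\sigma)$. If $W$ is filtered, $Z(\sigma)$ is an iterated zero locus of sections of the graded pieces, and we repeat the argument. In general, choose $P$ of large rank with $W\oplus P$ filtered. On $\Pbb(\cO\oplus P)|_Z$, with homogeneous coordinates $(y,v)$, the section $(y\sigma,v)$ of the filtered bundle $(W\oplus P)(1)$ has zero locus $Z(\sigma)$.

(2) Embed $W$ as a subbundle of a restricted bundle $V$. Then $\Gbb(k,W)$ is the zero locus of $\cU\to V/W$ in $\Gbb(k,V)|_Z$. We apply (1), and recall that $K(\Gbb(k,V))$ is generated over $K(F)$ by the exterior powers of $\cU$.
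\end{proof}

We call these two operations on pairs $(Z,R)$ \emph{elementary}. By (F4), blowing up the zero locus of a section of an $R$-bundle is a composite of elementary operations.

\subsection{The variety $X$ as a component of a zero locus}

\begin{prop}\label{prop:component}
Let $X$ and $\Lambda$ be as in Theorem~\ref{th:main}. There exists a realizable pair $(X\sqcup J,R)$ with $R|_X=R(X,\Lambda)$.
\end{prop}

Choose very ample generators of $\Lambda$, and a globally generated twist of $T_X$ by an element of $\Lambda$. They embed $X$ in a product of Grassmannians $F$, in such a way that the image of $K(F)$ is $R(X,\Lambda)$. We begin by building $X$ from $F$ with finitely many cells.

\begin{lem}\label{lem:cells}
Let $k\ge2$. Let $Y\subset F$ be a closed subscheme with classical truncation $X$, such that $\Lbb_{X/Y}=W[k]$ for some $R(X,\Lambda)$-bundle $W$. Then $X$ is obtained from $Y$ by attaching finitely many $(k-1)$-cells, followed by one $k$-cell.
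\end{lem}

\begin{proof}
We start with two observations.

(a) \emph{A finite sequence of $k$-cells can be replaced by finitely many $(k-1)$-cells followed by one $k$-cell.} Consider two successive $k$-cells. By Lemma~\ref{lem:lift}(1), applied to the first one, after attaching a $(k-1)$-cell both attaching maps are defined on the same scheme. We take their direct sum, and iterate.

(b) \emph{The same holds for $Y_0(g)\to Y_0$, if $g:W_0[k-1]\to\cO_{Y_0}$ and the class of the bundle $W_0$ comes from $F$.} Choose $P$ with $W_0\oplus P$ filtered, and attach a $(k-1)$-cell along the zero map $P[k-2]\to\cO_{Y_0}$. The result $Y_1$ carries a tautological map $\tau:P[k-1]\to\cO_{Y_1}$, and $Y_1(\tau)=Y_0$. So $Y_0(g)=Y_1(g,\tau)$. The filtration expresses this as a sequence of $k$-cells, and we apply (a).

\smallskip
We now argue by descending induction on $k$. Let $I$ be the fiber of $\cO_Y\to\cO_X$. It is $(k-1)$-connective by (F3).

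Suppose that $k\ge\dim X+2$. Attaching a $(k-1)$-cell along the zero map replaces $W$ by $W\oplus P$, so we may assume that $W$ is filtered. By (F1) the successive extension classes lift from $X$ to $Y$. Thus $W$ extends to a filtered bundle $\tilde W$ on $Y$. By (F3) and (F1), the map $\tilde W[k]\to\Lbb_{X/Y}$ lifts to $I[1]$. This gives a map $g:\tilde W[k-1]\to\cO_Y$, and a morphism $X\to Y(g)$ whose cotangent complex vanishes. So $X=Y(g)$, and we apply (b).

Suppose the lemma known for $k+1$. Choose a very negative bundle $P$ on $F$, and a map $P[k-1]\to I$ that is surjective on $\pi_{k-1}$. By (F3) it induces a surjection $P|_X\to W$. After attaching the corresponding $k$-cell, the relative cotangent complex of $X$ becomes $\ker(P|_X\to W)[k+1]$. By induction we get $X=Z(f)$, with $f:V[k]\to\cO_Z$, where $Z$ is obtained from $Y$ by attaching $k$-cells.

By (a) and Lemma~\ref{lem:lift}(2), we can write $X=Y'(\bar g)$, where $Y'$ is obtained from $Y$ by attaching $(k-1)$-cells and $\bar g:\cone(u)[k-1]\to\cO_{Y'}$. Now $\Lbb_{Y'/Y}$ is a vector bundle placed in degree $k-1$. Therefore
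$$\cone(u)[k]|_X=\Lbb_{X/Y'}=\cone\big(\Lbb_{Y'/Y}|_X\to W[k]\big)$$
is a vector bundle placed in degree $k$. Since $Y'$ has classical truncation $X$, the complex $\cone(u)$ is a vector bundle on $Y'$. Its class comes from $F$, and we conclude by (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:component}]
Let $Y\subset F$ be the derived zero locus of a section of a bundle $E_0$ that generates the ideal of $X$. Then $\Lbb_{X/Y}=W[2]$, where $W$ is the kernel of $E_0^*|_X\to N^*_{X/F}$. This is an $R(X,\Lambda)$-bundle. By Lemma~\ref{lem:cells} we have $X=Z(f)$, with $f:V[1]\to\cO_Z$, where $Z$ is obtained from $F$ by attaching $1$-cells.

Proposition~\ref{prop:closure} gives a model of $Z$. Let $(F',E,s)$ be an enlargement of it to which Lemma~\ref{lem:lift}(2) applies. On $\{y\ne0\}$ we get a map $u:V\to E^*$ with $u^*(s)=0$, and $\cone(u)|_X$ is the conormal bundle of $X$ in $F'$. So $u^*$ is surjective on some neighborhood $\Omega$ of $X$. In $\Omega$, the variety $X$ is the zero locus of $s$, \emph{considered as a section of $\ker u^*$}.

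Extend $u^*$ to a map $E\to V^*(d)$ on $F'$. Let $c=\rk E-\rk V$, and let $N\subset\Gbb(c,E)$ be the zero locus of $\cU\to V^*(d)$. Then $N\to F'$ is an isomorphism over $\Omega$. By (E2), there is a section $t$ of some $\cO(a)$ that vanishes on $F'\setminus\Omega$ and nowhere on $X$. By (F2), some $t^bs$ extends from $\{t\ne0\}$ to a section $\sigma$ of $\cU(ab)$ on $N$.

The open subscheme $Z(\sigma)\cap\{t\ne0\}$ is $X$, which is proper. Hence $Z(\sigma)=X\sqcup J$, and this scheme has a model by Proposition~\ref{prop:closure}. The class of $\cU|_X$ is $[E]-[V^*]$, so the ring of this model restricts to $R(X,\Lambda)$ on $X$.
\end{proof}

\subsection{Removing components}

\begin{prop}\label{prop:subtract}
If $(X\sqcup J,R)$ and $(J,R|_J)$ are realizable, then so is $(X,R|_X)$.
\end{prop}

In this subsection $X$ and $J$ are arbitrary schemes. We first treat the case where a line bundle distinguishes them, allowing a third part about which nothing is assumed.

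\begin{lem}\label{lem:remove}
Let $(Z,R)$ be realizable, with $Z=X\sqcup J\sqcup N$. Suppose that $J$ is realizable, and that some line bundle $\cM$ with class in $R$ is ample on $X$ and trivial on $J$. Then there is a realizable pair $(X\sqcup N',R')$ such that:
\begin{enumerate}
\item $(N',R'|_{N'})$ is obtained from $(N,R|_N)$ by elementary operations;
\item $R'$ contains the pull-back of $R$, and $R'|_X=R|_X$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $J\ne\emptyset$. Let $(F,E,s)$ be a model of $(Z,R)$. Consider a tower over $F$ together with a lift of $J$ to it. Call it \emph{adapted} if, for each step $\Gbb(k,V)$, we have $\rk V-k\ge\dim X$, and the bundle $\cU|_J$ extends to an $R$-bundle on $Z$.

\smallskip\noindent\emph{Step 1: $J$ has a model in an adapted tower.}
Take a model of $(J,R|_J)$, in a tower $G_r\to\cdots\to G_0=\mathrm{pt}$. We thus have maps $J\to F\times G_i$. We construct inductively a model of $F\times G_i$, with ring $K(F\times G_i)$, in an adapted tower $F_i$ over $F$. We start with $F_0=F$.

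Let $G_{i+1}=\Gbb(k,V)$. On $F\times G_i$, embed $V$ as a subbundle of a bundle $V^+$ restricted from $F_i$, of large rank. Write $[\cU|_J]=[Q'|_J]-[Q|_J]$, with $Q$ and $Q'$ bundles on $F$. The bundle equal to $\cU\oplus Q$ on $J$, and to $Q'$ on $X\sqcup N$, is an $R$-bundle on $Z$. The subbundle $\cU\oplus Q$ defines a map
$$F\times G_{i+1}\longrightarrow F^+=\Gbb(k+\rk Q,\,V^+\oplus Q),$$
and the step $F^+\to F_i$ is adapted. In the restriction of $F^+$ to $F\times G_i$, with tautological bundle $\cU^+$, the image is cut out by the two successive conditions $\cU^+\subset V\oplus Q$ and $Q\subset\cU^+$. Proposition~\ref{prop:closure}(1) then provides $F_{i+1}$, and the steps that it adds are adapted.

Finally, $F\times J$ is a zero locus in $F\times G_r$. The graph of $J\to F$ is an iterated zero locus in $F\times J$, with one equation $\cU|_J\to V/\cU$ for each step of the tower $F$. The classes of these bundles come from $F\times G_r$, because $K(G_r)$ maps onto $R|_J$. We apply Proposition~\ref{prop:closure}(1) again.

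\smallskip\noindent\emph{Step 2: lifting $X$.}
Let $F'=F'_q\to\cdots\to F'_0=F$ be the adapted tower of Step 1. We construct schemes $Z_i=X\sqcup J\sqcup N_i\subset F'_i$, starting from $Z_0=Z$. Let $F'_{i+1}=\Gbb(k,V)$, and let $U$ be an $R$-bundle extending $\cU|_J$. For $j\gg0$, define on $Z_i$ a map
$$\gamma:U\otimes\cM^{-j}\longrightarrow V$$
as follows. On $J$ it is the tautological inclusion. On $N_i$ it is zero. On $X$ it is a general map, which is injective at every point since $\cM|_X$ is ample and $\rk V-k\ge\dim X$. Let $Z_{i+1}\subset\Gbb(k,V)|_{Z_i}$ be the zero locus of the induced map to $V/\cU$. Over $X$ and over $J$ it is a section of the Grassmann bundle, and over $J$ this section is the given lift.

\smallskip\noindent\emph{Step 3: blowing up $J$.}
Put $T_i=Z_i\times_{F'_i}F'$. In the chain
$$F'\supset T_0\supset\cdots\supset T_q=X\sqcup J\sqcup N_q,$$
each term is the zero locus, in the previous one, of a section of a bundle whose class comes from $F'$. Each inclusion $J\to T_i$ is quasi-smooth, since the part of $T_i$ lying over $J$ is a tower over $J$, of which $J$ is a section. By Step 1 and (F4)(a), $\Bl_JF'$ is a zero locus in a projective bundle over $F'$. By (F4)(b) and Proposition~\ref{prop:closure}, each $\Bl_JT_i$ then has a model, whose ring is generated by $K(F')$ and $\ell$.

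Now $\Bl_JT_q=X\sqcup N_q$, and $\ell$ is trivial on it. We take $N'=N_q$. On $X$ the tautological bundles of $F'\to F$ are the bundles $U\otimes\cM^{-j}$, so $R'|_X=R|_X$ by Lemma~\ref{lem:filtered}.
\end{proof}

The next lemma will provide the line bundle $\cM$. It rests on the fact that a section can be chosen independently on different components.

\begin{lem}\label{lem:twoways}
Let $(Z,R)$ be realizable, with $Z=Z_1\sqcup Z_2$. Let $\sigma$ be a section of an $R$-bundle $W$, with zero locus $D_1\sqcup D_2$, where $D_i\subset Z_i$. Put $P_i=\Pbb(W\oplus\cO)|_{D_i}$, and identify $D_i$ with $\Pbb(\cO)\subset P_i$. Then
$$\Bl_{D_1}Z_1\ \sqcup\ P_1\ \sqcup\ Z_2\ \sqcup\ \Bl_{D_2}P_2$$
is realizable, for the ring generated by $R$ and two line bundles $\ell$ and $\ell'$. Here $\ell$ is trivial on the first and third parts and tautological on the other two, while $\ell'$ is the line bundle of the exceptional divisor.
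\end{lem}

\begin{proof}
Let $t_0$ and $t_\infty$ be sections of $H=\cO_{\Pbb^1}(1)$ vanishing at $0$ and at $\infty$. Let $B\subset\Pbb(W\oplus H)$ be the blow-up of $Z\times\Pbb^1$ along $Z(\sigma,t_0)$, and $e\in H^0(B,\ell)$ the equation of the exceptional divisor. We have $\sigma=e\sigma'$ and $t_0=et'$, where $\sigma'$ and $t'$ have no common zero. The divisor $T=Z(et_\infty)$ is $P_1\sqcup P_2\sqcup Z$.

Let $t$ be the section of $H$ on $B$ equal to $t_\infty$ over $Z_1$ and to $t_0$ over $Z_2$. Put $\Gamma=Z(\sigma',t)$. Over $Z_1$ we have $\Gamma=D_1\times\{\infty\}$. Over $Z_2$, since $t'$ is invertible along $\Gamma$, we have $\Gamma=Z(\sigma',e)=D_2\subset P_2$. So the scheme in the statement is $\Bl_\Gamma T$. By (F4) it is the zero locus of a section of $\ell\otimes H\otimes\ell'^{-1}$ on $\Bl_\Gamma B$. We conclude by Proposition~\ref{prop:closure}, noting that $H$ is trivial on $T$.
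\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subtract}]
We argue by induction on $\dim X$, the empty scheme being realizable. Let $F$ be the tower of a model of $X\sqcup J$, and fix a very ample line bundle $\cA$ on $F$. We construct realizable pairs $(X\sqcup J_i,R_i)$, mapping to $F$ and starting from the given one, such that $R_i$ contains the image of $K(F)$, $R_i|_X=R|_X$, and $J_i$ is realizable. Let $S_i\subset F$ be the image of $J_i$. It suffices to arrange that $\dim S_{i+1}<\dim S_i$ as long as $J_i\ne\emptyset$.

Choose $\sigma\in H^0(F,\cA)$ not vanishing on any irreducible component of $X$ or of $S_i$. Let $D_1\subset X$ and $D_2\subset J_i$ be its zero loci. By Proposition~\ref{prop:closure}, both $D_1\sqcup D_2$ and $D_2$ are realizable. Since $\dim D_1<\dim X$, so is $D_1$.

Apply Lemma~\ref{lem:twoways} with $Z_1=X$, $Z_2=J_i$ and $W=\cA$. The centers are divisors, so we get a model of
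$$X\sqcup P_1\sqcup J_i\sqcup P_2.$$
The line bundle $\ell'$ restricts to $\cA$, $\cO$, $\cO$ and $\cA\otimes\ell^{-1}$ on these four parts. In particular the rings of $X$ and $J_i$ are unchanged, and $P_1$ and $P_2$ are realizable by Proposition~\ref{prop:closure}(2).

Since $\cM=\ell'$ is ample on $X$ and trivial on $P_1$, Lemma~\ref{lem:remove} removes $P_1$. We get a model of $X\sqcup J_i'\sqcup P_2'$, where $J_i'$ and $P_2'$ are obtained from $J_i$ and $P_2$ by elementary operations. Then $J_i'$ is realizable and $\cM$ is trivial on it, so Lemma~\ref{lem:remove} removes $J_i'$. What remains is $X\sqcup J_{i+1}$, where $J_{i+1}$ is obtained from $P_2$ by elementary operations. Thus $J_{i+1}$ is realizable, and $S_{i+1}\subset S_i\cap\{\sigma=0\}$.
\end{proof}

\subsection{Linearly equivalent divisors}
We return to smooth projective varieties. From now on, $\Lambda$ always denotes a finitely generated group of line bundles containing an ample one. For $X$ connected, we say that $(X,\Lambda)$ is realizable if $(X,R(X,\Lambda))$ is. We must show that this always holds, and we argue by induction on $n=\dim X$. The case of a point is trivial. So let $n\ge1$, and \emph{assume the result in dimension less than $n$}.

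\begin{prop}\label{prop:three}
Let $Y$ be a smooth connected projective variety of dimension $n+1$. Let $A,B,C$ be smooth divisors, possibly empty, with $A$ transversal to $B$ and $C\sim A+B$. Suppose that $\Lambda\subset\Pic(Y)$ contains $\cO(A)$ and $\cO(B)$. If $(M,\Lambda|_M)$ is realizable for all the connected components $M$ of $A\sqcup B\sqcup C$ except possibly one, then it is realizable for that one as well.
\end{prop}

\begin{proof}
Let $D=A\cap B$. The normal bundles of $A$, $B$, $C$ and $D$ are sums of line bundles from $\Lambda$. So $R(Y,\Lambda)$ restricts onto $R(M,\Lambda|_M)$ on each of their components $M$. The components of $D$ are realizable by induction.

By Proposition~\ref{prop:component}, there is a realizable pair $(Y\sqcup J,R)$ with $R|_Y=R(Y,\Lambda)$. Taking determinants of classes on the tower, we extend $\cO(A)$ and $\cO(B)$ to line bundles $\alpha$ and $\beta$ with classes in $R$. Let $\sigma$ be the section of $\alpha\oplus\beta$ given by the equations of $A$ and $B$ on $Y$, and by zero on $J$. Let $P=\Pbb(\alpha\oplus\beta\oplus\cO)|_D$. It contains the divisors $A_0=\Pbb(\beta\oplus\cO)$ and $B_0=\Pbb(\alpha\oplus\cO)$, which meet transversally along $D$.

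Apply Lemma~\ref{lem:twoways} twice, with $(Z_1,Z_2)=(Y\sqcup J,\emptyset)$ and with $(Z_1,Z_2)=(J,Y)$. We get models of
$$\Bl_DY\sqcup P\sqcup J'\qquad\text{and}\qquad Y\sqcup\Bl_DP\sqcup J',$$
\emph{with the same scheme $J'$, carrying the same ring}. In both, we now take the zero locus of a section of $\alpha\otimes\beta\otimes(\ell\otimes\ell')^{-2}$, chosen as follows.
\begin{itemize}
\item On $\Bl_DY$, it defines the disjoint strict transforms of $A$ and $B$.
\item On $P$, it defines $A_0\cup B_0$.
\item On $Y$, it defines $C$.
\item On $\Bl_DP$, it defines the disjoint strict transforms of $A_0$ and $B_0$.
\item On $J'$, it is zero.
\end{itemize}
By Proposition~\ref{prop:closure} we get models of
$$A\sqcup B\sqcup(A_0\cup B_0)\sqcup J''\qquad\text{and}\qquad C\sqcup A_0\sqcup B_0\sqcup J'',$$
again with the same $J''$ and the same ring on it.

On $A$, $B$ and $C$, the line bundles $\ell$ and $\ell'$ are restrictions of elements of $\Lambda$. So the rings on their components are the expected ones. On $A_0\cup B_0$, $A_0$ and $B_0$, the line bundle $\ell'$ is $\cO$, $\beta\otimes\ell^{-1}$ and $\alpha\otimes\ell^{-1}$ respectively. So their connected components, with their rings, are obtained from the components of $D$ by elementary operations, and are realizable.

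In one of our two models, all the components outside $J''$ are therefore realizable. Removing them by Proposition~\ref{prop:subtract}, we find that $J''$ is realizable. We can then remove, from the other model, everything but the remaining component.
\end{proof}

\subsection{Birational invariance}

\begin{lem}\label{lem:blowup}
Let $X$ be smooth, connected and projective, of dimension $n$. Let $S\subsetneq X$ be a smooth connected subvariety, and let $\Theta\subset\Bl_SX$ be the exceptional divisor. Suppose that $Q=\Pbb(N_{S/X}\oplus\cO)$ is realizable for the group $\Lambda|_S+\Zbb\,\cO(1)$. Then $(X,\Lambda)$ is realizable if and only if $(\Bl_SX,\Lambda+\Zbb\Theta)$ is.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:three} to $Y=\Bl_{S\times\{0\}}(X\times\Pbb^1)$, with the group generated by $\Lambda$, $\cO_{\Pbb^1}(1)$ and $\cO(Q)$. The fiber over $0$ is the union of $A=\Bl_SX$ and $B=Q$, and the fiber over $\infty$ is $C=X$.
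\end{proof}

We allow $S$ to be a divisor. In that case $X$ does not change, and $\cO(S)$ is added to $\Lambda$.

\begin{lem}\label{lem:bundles}
Let $S$ be smooth, connected and projective, with $\dim S<n$. Let $X=\Pbb(V_1)\times_S\cdots\times_S\Pbb(V_r)$ have dimension $n$. Then $X$ is realizable for the group generated by the $\cO_{\Pbb(V_i)}(1)$ and by any $\Lambda\subset\Pic(S)$.
\end{lem}

\begin{proof}
We argue by induction on $\dim S$. If $S'\subsetneq S$ is smooth and connected, apply Lemma~\ref{lem:blowup} to $X|_{S'}\subset X$. The variety $Q$ is a fiber product of projective bundles over $S'$, so it is realizable by induction. We may therefore replace $(S,\Lambda)$ by $(\Bl_{S'}S,\Lambda+\Zbb\Theta)$, and the $V_i$ by their pull-backs.

Resolving rational sections of the flag bundles of the $V_i$ by such blow-ups \cite{hironaka}, we may assume that each $V_i$ is an iterated extension of line bundles. Since $\Pic(S)$ is generated by smooth connected divisors, we may also assume that these line bundles belong to $\Lambda$. Now $(S,\Lambda)$ is realizable because $\dim S<n$, and the $V_i$ are $R(S,\Lambda)$-bundles. Proposition~\ref{prop:closure}(2) gives a model of $X$, and the Euler sequences show that its ring is the required one.
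\end{proof}

\begin{prop}\label{prop:birational}
In dimension $n$, the realizability of $(X,\Lambda)$ does not depend on $\Lambda$, and depends only on the birational class of $X$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:bundles}, the hypothesis of Lemma~\ref{lem:blowup} always holds. Any two groups $\Lambda$ become equal after adding finitely many smooth connected divisors, whence the first assertion. The second follows from the weak factorization theorem \cite{akmw}: birational smooth projective varieties are connected by a chain of blow-ups and blow-downs of smooth projective varieties, along smooth connected centers.
\end{proof}

We can therefore omit $\Lambda$ from now on.

\begin{proof}[Conclusion of the proof of Theorem~\ref{th:main}]
The variety $X$ is birational to a hypersurface of $\Pbb^{n+1}$. By embedded resolution \cite{hironaka}, there is a sequence of blow-ups
$$Y=Y_r\longrightarrow\cdots\longrightarrow Y_0=\Pbb^{n+1},$$
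along smooth connected centers of dimension less than $n$, such that the strict transform $\tilde X$ and the prime exceptional divisors are smooth. It suffices to show that $\tilde X$ is realizable.

Call a big and base point free class on some $Y_i$ \emph{good} if its smooth members, which are connected, are realizable. By Proposition~\ref{prop:three} with $B=\emptyset$, it is enough to check one member. The same proposition and Bertini's theorem give the following rule.
\begin{quote}
$(*)$ Let $A$ be a smooth connected divisor, and suppose that $L$ and $L+A$ are big and base point free. Among the assertions ``$A$ is realizable'', ``$L$ is good'' and ``$L+A$ is good'', any two imply the third.
\end{quote}

We claim that each $Y_i$ has a very ample class $L_i$ all of whose positive multiples are good. On $\Pbb^{n+1}$ the hyperplane class will do, by $(*)$. Let $p:Y_{i+1}\to Y_i$ be the next blow-up. Its exceptional divisor $\Theta$ is realizable by Lemma~\ref{lem:bundles}. Choose $k$ such that $L_{i+1}=kp^*L_i-\Theta$ is very ample. For $m\geq1$, the classes $mkp^*L_i-j\Theta$ with $0\le j\le m$ are big and base point free. The first one is good by Proposition~\ref{prop:birational}. By $(*)$ so is the last one, which is $mL_{i+1}$.

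The group $\Pic(Y)$ is generated by the pull-back of a general hyperplane and by the prime exceptional divisors. These are smooth, and they are realizable, being birational to $\Pbb^n$ or to projective bundles over the centers. Hence for $m\gg0$ we can pass from $mL_r$ to $mL_r+\tilde X$ through very ample classes, adding or subtracting one realizable divisor at a time. By $(*)$ the class $mL_r+\tilde X$ is good. By $(*)$ again, $\tilde X$ is realizable.

This completes the induction, so $X$ has a model with ring $R(X,\Lambda)$. The section is transversal because its derived zero locus is smooth. A last enlargement gives $E=\cL^{\oplus m}$, by (E1).
\end{proof}

\section{Projective embeddings and derived categories}

\subsection{Subvarieties of projective space}
The theorem has a relative form, which is a substitute in any codimension for the determinantal description of subvarieties of codimension two.

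\begin{prop}
Let $X\subset\Pbb^N$ be a smooth connected subvariety. There exist a tower $p:F\to\Pbb^N$ over $\Pbb^N$, and a transversal section $s$ of a vector bundle on $F$, such that $p$ maps $Z(s)$ isomorphically onto $X$.
\end{prop}

\begin{proof}
Take a model of $X$ in a tower $F_0$, with $\cO_X(1)\in\Lambda$. The graph of the inclusion is the zero locus of a section of $\cO_X(1)\boxtimes T_{\Pbb^N}(-1)$ on $X\times\Pbb^N$. By Proposition~\ref{prop:closure}(1), it has a model in a tower over $F_0\times\Pbb^N$.
\end{proof}

\subsection{Derived categories}
The derived category of the blow-up of $\Pbb^N$ along $X$ is made of an exceptional collection and $N-\dim X-1$ copies of $D^b(X)$ \cite{orlov92}. Theorem~\ref{th:main} gives a rational variety in which a single copy appears.

\begin{prop}
For every smooth connected projective variety $X$, there is a smooth rational hypersurface $Y$ in a tower, with a semiorthogonal decomposition
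$$D^b(Y)=\langle D^b(X),E_1,\ldots,E_q\rangle,$$
where $E_1,\ldots,E_q$ are exceptional objects.
\end{prop}

\begin{proof}
Write $X=Z(s_1,\ldots,s_m)\subset F$ as in Theorem~\ref{th:main}, with $m\ge2$. The hypersurface
$$Y=\{x_1s_1+\cdots+x_ms_m=0\}\subset F\times\Pbb^{m-1}$$
is smooth, and it is birational to $F\times\Pbb^{m-2}$. By the categorical Cayley trick \cite[Prop.~2.10]{orlov06}, $D^b(Y)$ decomposes into $D^b(X)$ and $m-1$ copies of $D^b(F)$. The latter has a full exceptional collection.
\end{proof}

Bondal asked whether $D^b(X)$ always embeds in the derived category of a Fano manifold. For complete intersections in projective space, this was proved in \cite{kkll} by the same trick. We do not answer this question, since we have no control on the positivity of $-K_Y$.

\section{Limits of the method}

In the classical vector bundle method the bundle is globally generated, so that a general section is transversal. A standard argument shows that this cannot be required in Theorem~\ref{th:main}.

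\begin{prop}
A very general curve $C$ of genus $g\ge24$ is not the zero locus of a transversal section of a globally generated bundle on a tower.
\end{prop}

\begin{proof}
Suppose that $C=Z(s)$, with $E$ globally generated on $F$. The incidence variety in $F\times H^0(F,E)$ is a vector bundle over $F$, so it is rational. Over a Zariski neighborhood $\Omega$ of $s$ it is a family of smooth curves of genus $g$. Since $M_g$ is of general type \cite{eh}, no rational curve passes through $[C]$, and the map $\Omega\to M_g$ is constant. As $C$ has no nontrivial automorphism, the family is $C\times\Omega$. But this variety is not rational.
\end{proof}

\medskip\noindent{\it Remarks.}
\begin{enumerate}
\item Grassmann bundles cannot be replaced by projective bundles in the definition of a tower. The Chern classes of a transversal zero locus in an iterated projective bundle are polynomials in divisor classes, and this fails for the second Chern class of $\Gbb(2,5)$.
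\item Our towers are not homogeneous, and we do not know whether this is necessary. Is every smooth projective variety the zero locus of a transversal section of a vector bundle on a product of Grassmannians?
\end{enumerate}

\end{document}
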